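\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal bounds for the scattering length]{Optimal systolic bounds for the scattering length on manifolds with cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller and Strohmaier bounded the inverse scattering length of $p$-forms on a manifold with cylindrical ends from below by a stable norm and from above by a comass norm. We replace their lower bound by a strictly larger one and prove that it is the best possible, in every dimension and degree, for every cross-section, and for all values of the volume and the stable norm. It is the value of an extremal problem on the cross-section. We also prove that their upper bound is optimal. Except for functions and for one degree in dimensions divisible by four, we determine all inequalities between the volume, the two norms and the scattering length.
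\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(Y,h)$ be a closed oriented Riemannian manifold of dimension $n-1\ge1$. A \emph{filling} of $Y$ is a compact, connected, oriented Riemannian manifold $M$ with $\partial M=Y$ whose metric is $du^2+h$ on some collar. Gluing $Z=[0,\infty)\times Y$ to a filling produces a manifold $X$ with cylindrical ends. A coclosed $p$-form of small frequency $\lambda$, sent in along $Z$, comes back transformed by a matrix $S(\lambda)$ which acts on the space $\cH^p(Y)$ of harmonic forms. The time delay at zero frequency,
\[
 T(0)=-\I S(0)^{-1}S'(0),
\]
is called the \emph{scattering length}.

M\"uller and Strohmaier \cite{MS10} showed that $S(0)$ is a self-adjoint involution whose $+1$-eigenspace $\cH^p_+$ is the image of $H^p(M,\R)$ in $H^p(Y,\R)$, and that $T(0)$ is determined by its restrictions to the $-1$-eigenspaces $\cH^p_-$. We fix $Y$ and the operator $S(0)$ of some filling, and denote by $\cM$ the class of all fillings with this $S(0)$. We also fix a real form $0\ne\phi\in\cH^p_-$. For $p=n-1$ the scattering length is known explicitly \cite[\S7.1]{MS10}, so we assume $0\le p\le n-2$. To $M\in\cM$ we attach the four positive numbers
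\begin{align*}
 V(M)&=\Vol(M), & s(M)&=\|[M]\cap\partial\phi\|_{st},\\
 c(M)&=\|\partial\phi\|_\infty, & E(M)&=2\la\phi,T(0)^{-1}\phi\ra .
\end{align*}
Here $\partial\colon H^p(Y,\R)\to H^{p+1}(M,Y,\R)$ is the connecting homomorphism, $\|\cdot\|_{st}$ the stable norm, and $\|\cdot\|_\infty$ the comass norm. Let $C(n,p)$ be the maximum of $|\xi|^2$ over the $p$-covectors $\xi$ on $\R^n$ of comass one, and put $C=C(n,p+1)$. The main estimate of M\"uller and Strohmaier \cite[Theorem 1.1]{MS10} reads
\begin{equation}\label{old}
 \frac{s(M)^2}{C\Vol_*(M)}\le E(M)\le C\,V(M)\,c(M)^2,\qquad
 \Vol_*(M)=\Vol(M)+\frac{\Vol(Y)}{\sqrt{\nu_1}},
\end{equation}
where $\nu_1$ is the first positive eigenvalue of the Laplacian $\Delta_Y$ on $p$-forms. Hebda and Katz \cite{HK24} have since obtained better bounds for the numbers $C(n,p)$, but we know of no improvement of \eqref{old} itself. In this paper we find its optimal form.

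The new lower bound is defined on $Y$. Let $H$ and $P$ be the orthogonal projections onto the harmonic and the coexact $p$-forms. Let $A=\Delta_Y^{1/2}$, acting on coexact $p$-forms, and let $\mu\ge\sqrt{\nu_1}$ be its smallest eigenvalue. Put
\begin{gather*}
 B(\zeta)=\la P\zeta,A^{-1}P\zeta\ra,\\
 K_0=\{\zeta\in\Lambda^p(Y)\colon \delta\zeta=0,\ H\zeta\in\cH^p_-,\ \|\zeta\|_\infty<1\},
\end{gather*}
where $\Lambda^p$ denotes smooth forms. Let $K$ be the $L^2$-closure of $K_0$, and $s_{\max}=\max_{\zeta\in K}\la\phi,\zeta\ra$.

We call the degree $p$ \emph{chiral} if $p$ is odd and $n=2p+2$, and \emph{regular} if it is neither chiral nor zero. For $V>0$ and $\zeta\in K$ define
\begin{equation}\label{ereg}
 e(V,\zeta)=\frac{\la\phi,\zeta\ra^2}{CV+B(\zeta)}\qquad\text{if $p$ is regular.}
\end{equation}
If $p$ is chiral, then $*^2=1$ on $(p+1)$-covectors of $\R^n$, and $\curl=*d$ is self-adjoint on the coexact $p$-forms of $Y$, with $|\curl|=A$. For $|\tau|<1$ let
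\[
 C_\tau=\max_{\|\xi\|_\infty\le1}\la\xi,(1-\tau*)^{-1}\xi\ra,\qquad
 B_\tau(\zeta)=\la P\zeta,(A+\tau\curl)^{-1}P\zeta\ra,
\]
with $\xi$ running over $(p+1)$-covectors, and define
\begin{equation}\label{echi}
 e(V,\zeta)=\max_{|\tau|<1}\frac{\la\phi,\zeta\ra^2}{C_\tau V+B_\tau(\zeta)}\qquad\text{if $p$ is chiral.}
\end{equation}
If $p=0$, then $K$ consists of the functions with $|\zeta|\le1$ and $\int_Y\zeta=0$. For a function $f$ on $Y$ let
\[
 a_{f,\zeta}(t)=\int_{\{f>t\}}\zeta,\qquad N(f,\zeta)=\int_\R|a_{f,\zeta}(t)|\,dt,
\]
and define, with $\sigma$ running over the smooth coexact functions,
\begin{equation}\label{ezero}
 e(V,\zeta)=\inf_\sigma\Big\{\frac{N(\phi+\sigma,\zeta)^2}{V}+\la\sigma,A\sigma\ra\Big\}\qquad\text{if $p=0$.}
\end{equation}
In all three cases put
\[
 \cE(V,s)=\min\{e(V,\zeta)\colon\zeta\in K,\ \la\phi,\zeta\ra=s\},\qquad 0<s\le s_{\max}.
\]

\begin{theorem}\label{main1}
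Let $M\in\cM$, $V=V(M)$ and $s=s(M)$. Then $s\le s_{\max}$ and
\[
 E(M)\ \ge\ \cE(V,s)\ \ge\
 \frac{s^2}{CV+\mu^{-1}\big(C(n-1,p)\Vol(Y)-s^2/\|\phi\|^2\big)}
 \ >\ \frac{s^2}{C\Vol_*(M)} .
\]
\end{theorem}

Our main result is that the first of these inequalities cannot be improved for any choice of the data. The same holds for the upper bound in \eqref{old}.

\begin{theorem}\label{main2}
Let $V>0$.
\begin{enumerate}
\item[(i)] For every $0<s\le s_{\max}$ there are $M_j\in\cM$ with
\[
 V(M_j)\to V,\qquad s(M_j)\to s,\qquad E(M_j)\to\cE(V,s).
\]
\item[(ii)] For every $c>0$ there are $M_j\in\cM$ with
\[
 V(M_j)\to V,\qquad c(M_j)\to c,\qquad E(M_j)\to CVc^2.
\]
\end{enumerate}
If $n-p-1$ does not divide $n$, all the $M_j$ can be taken diffeomorphic to any given member of $\cM$.
\end{theorem}

When $n-p-1$ divides $n$, our $M_j$ are connected sums of the given filling with tori and copies of $S^1\times S^{n-1}$, and we do not claim optimality within a diffeomorphism type. In the regular degrees we can prescribe all four numbers at once.

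\begin{theorem}\label{main3}
Let $p$ be regular. A point $(V,s,c,E)\in(0,\infty)^4$ is a limit of points $(V(M),s(M),c(M),E(M))$ with $M\in\cM$ if and only if
\[
 s\le s_{\max},\qquad s\le CVc,\qquad \cE(V,s)\le E\le CVc^2 .
\]
\end{theorem}

To illustrate the gain, let $p=0$ and let $Y$ have two components $Y_1,Y_2$ of volumes $v_1,v_2$. Then $T(0)$ acts on the line $\cH^0_-$ by a number $t_2$. Let $s$ be the stable norm of $[Y_1]\in H_{n-1}(M,\R)$, and put
\[
 b_i(s)=\sup\{B(1_\Omega)\colon\Omega\subset Y_i,\ \Vol(\Omega)=s\}\le\mu^{-1}s\,(1-s/v_i).
\]

\begin{cor}\label{twoends}
We have
\[
 t_2\le\frac{2v_1v_2}{v_1+v_2}\cdot\frac{\Vol(M)+b_1(s)+b_2(s)}{s^2}.
\]
There is a constant $\kappa_Y$, depending only on $Y$, such that this bound is optimal for all values of $s\le\min(v_1,v_2)$ and $\Vol(M)\ge\kappa_Y s$.
\end{cor}

The estimate in \cite[\S7.3]{MS10} has the constant $\mu^{-1}\Vol(Y)$ in place of $b_1(s)+b_2(s)$. The ratio of the two bounds therefore tends to infinity as $\Vol(M)$ and $s$ tend to zero. Physically, $B(1_\Omega)/\Vol(\Omega)$ is the end correction for a uniform flow through the aperture $\Omega$, which Rayleigh used to bound the acoustic length of a neck \cite{Ray96}.

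The term $B$ occurs in the proof of \cite[Lemma 5.1]{MS10}, where it is estimated using $\nu_1$. In the regular degrees Theorem \ref{main1} comes from keeping this term, and the real work is the proof that nothing further can be gained. That proof is a construction of metrics, for which we borrow three ideas. The collapse of directions that the relevant classes do not see goes back to Babenko \cite{Bab92}; see also Katz and Suciu \cite{KS99}. The cancellation of oppositely oriented cells is a version of the Hopf trick, as used by Brunnbauer \cite{Br08a,Br08b} to show that stable systolic constants of closed manifolds depend only on the intersection form. Oscillating perturbations of closed forms are a standard tool in the calculus of variations, where the special role of wedge products is also well known \cite{BDS15,Sil16}.

Section \ref{variational} contains a variational formula for $E(M)$, from which we derive Theorem \ref{main1} in section \ref{estimates}. The metrics are constructed in section \ref{construction} and used in section \ref{optimality} to prove Theorems \ref{main2} and \ref{main3}. Section \ref{examples} treats examples, including Corollary \ref{twoends}.

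\section{Harmonic forms and the scattering length}\label{variational}

Throughout, $q=p+1$ and $k=n-q$, and $\iota\colon Y\to M$ is the inclusion. Norms without a subscript are $L^2$-norms. The Hodge star preserves the comass, so $C=C(n,q)=C(n,k)$.

We use the following facts from \cite[\S2, Theorem 3.1, Theorem 4.7]{MS10}. The space $\cH^*_+$ is the image of $H^*(M,\R)$, and the Hodge star of $Y$ interchanges $\cH^*_+$ and $\cH^*_-$. The operator $T(0)$ is positive and preserves $\cH^p_-$. For $\psi\in\cH^p_-$ there is a coclosed $p$-form $\Theta$ on $X$ with $\Delta\Theta=0$ and
\begin{equation}\label{Theta}
 \Theta|_Z=u\psi+\tfrac12T(0)\psi+(\text{exponentially decaying terms}).
\end{equation}
It is $\frac{\I}{2}F'(\psi,0)$, where $F(\psi,\lambda)$ is the generalized eigenform of \cite[Theorem 2.6]{MS10}. Uniqueness of $F$ gives $\overline{F(\psi,\lambda)}=F(\bar\psi,-\bar\lambda)$. So $T(0)$ and $\psi\mapsto\Theta$ are real, and we work with real forms only.

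The class $\cM$ is closed under connected sums with closed oriented manifolds. Indeed, the collapsing map shows that the image in $H^*(Y,\R)$ can only grow, and this image always has half the dimension of $H^*(Y,\R)$.

For a closed $k$-form $\omega$ on $M$, we call the $p$-form $\zeta$ defined by $\iota^*\omega=*\zeta$ its \emph{trace}. By the facts above, the traces are exactly the smooth coclosed forms with $H\zeta\in\cH^p_-$. Stokes' theorem gives
\begin{equation}\label{stokes}
 \int_Md\theta\wedge\omega=\la\iota^*\theta,\zeta\ra,\qquad\theta\in\Lambda^p(M).
\end{equation}
By the definition of $\partial$ and the duality of stable norm and comass \cite[4.10]{Fed74},
\begin{equation}\label{norms}
\begin{split}
 c(M)&=\inf\{\|d\theta\|_\infty\colon\iota^*\theta=\phi\},\\
 s(M)&=\sup\{\la\phi,\zeta\ra\colon\zeta\text{ is the trace of a closed $\omega$ with }\|\omega\|_\infty<1\}.
\end{split}
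\end{equation}
In particular $s(M)\le C\,V(M)\,c(M)$.

\begin{pro}\label{dirichlet}
We have
\[
 E(M)=\min\big\{\|d\theta\|^2+\la\sigma,A\sigma\ra\colon
 \theta\in\Lambda^p(M),\ H\iota^*\theta=\phi,\ \sigma=P\iota^*\theta\big\}.
\]
\end{pro}

\begin{proof}
Take $\psi=2T(0)^{-1}\phi$ in \eqref{Theta} and write $\Theta|_Z=a(u)+du\wedge b(u)$. Then $\partial_u^2a=\Delta_Ya$, so $Ha=u\psi+\phi$ and $Pa=e^{-uA}\sigma_0$ with $\sigma_0=P\iota^*\Theta$. The normal component $\partial_ua-d_Yb$ of $d\Theta$ is coclosed on $Y$, because $\delta d\Theta=0$. At $u=0$ it therefore equals $\psi-A\sigma_0$. Green's formula on $M$ now gives
\[
 \la d\Theta,d\theta\ra+\la A\sigma_0,P\iota^*\theta\ra=\la\psi,H\iota^*\theta\ra
 \qquad\text{for all }\theta\in\Lambda^p(M).
\]
The left side is the bilinear form of our nonnegative functional, and it vanishes if $H\iota^*\theta=0$. Hence $\Theta|_M$ is a minimizer, and the minimum is $\la\psi,\phi\ra=E(M)$.
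\end{proof}

Let $\theta$ be a minimizer, $\sigma=P\iota^*\theta$, and let $\omega$ be closed with trace $\zeta$. Since $\zeta$ is orthogonal to exact forms, \eqref{stokes} becomes
\begin{equation}\label{pairing}
 \la\phi,\zeta\ra=\int_Md\theta\wedge\omega-\la\sigma,P\zeta\ra .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{thomson}
 \la\phi,\zeta\ra^2\le E(M)\big(\|\omega\|^2+B(\zeta)\big).
\end{equation}

For $p=0$ the boundary values determine more than the integral \eqref{stokes}. If $\theta$ is any smooth function on $M$, $f=\iota^*\theta$ and $G\in C^\infty(\R)$, then
\[
 \int_MG'(\theta)\,d\theta\wedge\omega=\int_YG(f)\,\zeta=\int_\R G'(t)\,a_{f,\zeta}(t)\,dt,
\]
because $\int_Y\zeta=0$. Thus the push-forward of the signed measure $d\theta\wedge\omega$ is
\begin{equation}\label{push}
 \theta_*(d\theta\wedge\omega)=a_{f,\zeta}(t)\,dt .
\end{equation}
We also note that $\int_\R a_{f,\zeta}=\la f,\zeta\ra$ for every bounded $f$ and every $\zeta\in K$.

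\section{Estimates on the scattering length}\label{estimates}

The set $K$ is convex, closed and bounded in $L^2$. We give it the weak topology, in which it is compact and metrizable.

\begin{lem}\label{cont}
The function $e$ is continuous on $(0,\infty)\times K$. The function $\cE$ is well defined, lower semicontinuous, and strictly increasing in $s$. If $p=0$ and $\la\phi,\zeta\ra>0$, the infimum \eqref{ezero} is attained at some $\sigma$ of Sobolev class $H^{1/2}$, and $N(\phi+\sigma,\zeta)>0$.
\end{lem}

\begin{proof}
Since $A^{-1}$ is compact, $B$ and $(\tau,\zeta)\mapsto B_\tau(\zeta)$ are continuous. Testing with a monomial gives $C_\tau\ge(1-\tau^2)^{-1}$. So for $p\ge1$ the function $e$ is continuous, the maximum in \eqref{echi} is attained, and $e$ is strictly decreasing in $V$ when $\la\phi,\zeta\ra>0$.

Let $p=0$. From $|\zeta|\le1$ we get
\begin{equation}\label{lip}
 |N(f,\zeta)-N(f',\zeta)|\le\|f-f'\|_{L^1}.
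\end{equation}
Comparison with $\sigma=0$ allows us to restrict \eqref{ezero} to the set $\la\sigma,A\sigma\ra\le\|\phi\|_{L^1}^2/V$, which is precompact in $L^1$. Hence the infimum is attained in $H^{1/2}$. For smooth $f$ the function $N(f,\cdot)$ is continuous on $K$, by dominated convergence. By \eqref{lip} this holds uniformly for $f$ in a precompact subset of $L^1$, so $e$ is continuous.

Suppose that $\la\phi,\zeta\ra>0$ and that $N(\phi+\sigma,\zeta)=0$ at a minimizer. Then $\sigma\ne0$, as $N(\phi,\zeta)\ge\la\phi,\zeta\ra$. Replacing $\sigma$ by $(1-\eps)\sigma$ raises the first term in \eqref{ezero} by $O(\eps^2)$ and lowers the second by an amount of order $\eps$, a contradiction. It follows that $e$ is again strictly decreasing in $V$.

Continuity and compactness show that $\cE$ is attained and lower semicontinuous. Finally, if $0<t<1$ and $\la\phi,\zeta\ra>0$, then $t\zeta\in K$ and $e(V,t\zeta)=e(V/t^2,\zeta)<e(V,\zeta)$. Thus $\cE(V,ts)<\cE(V,s)$.
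\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\omega$ be a closed $k$-form with $\|\omega\|_\infty<1$. Its trace $\zeta$ lies in $K_0$. We claim that
\begin{equation}\label{claim}
 E(M)\ge e(V,\zeta).
\end{equation}
For regular $p$ this follows from \eqref{thomson} and $\|\omega\|^2\le CV$. In the other cases let $\theta$ and $\sigma$ be as in \eqref{pairing}.

For chiral $p$, Stokes' theorem gives $\la d\theta,*d\theta\ra=\int_Y\sigma\wedge d\sigma=\la\sigma,\curl\sigma\ra$. Hence, for all $|\tau|<1$,
\[
 E(M)=\la d\theta,(1-\tau*)d\theta\ra+\la\sigma,(A+\tau\curl)\sigma\ra .
\]
Apply the Cauchy--Schwarz inequality for these positive forms to \eqref{pairing}. This yields
\[
 \la\phi,\zeta\ra^2\le E(M)\big(\la\omega,(1-\tau*)^{-1}\omega\ra+B_\tau(\zeta)\big)
 \le E(M)\big(C_\tau V+B_\tau(\zeta)\big).
\]
For $p=0$, \eqref{push} gives $N(\phi+\sigma,\zeta)\le\int_M|d\theta|\le V^{1/2}\|d\theta\|$. So \eqref{claim} holds in all cases.

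By \eqref{norms} there is a sequence of such traces with $\la\phi,\zeta_j\ra\to s$. Passing to a limit point in $K$ we obtain $s\le s_{\max}$ and $E(M)\ge\cE(V,s)$.

Next, in every degree $e(V,\zeta)\ge\la\phi,\zeta\ra^2/(CV+B(\zeta))$. For chiral $p$ take $\tau=0$. For $p=0$, where $C=1$, apply Cauchy--Schwarz to
\[
 |\la\phi,\zeta\ra|=|\la\phi+\sigma,\zeta\ra-\la\sigma,\zeta\ra|
 \le N(\phi+\sigma,\zeta)+\la\sigma,A\sigma\ra^{1/2}B(\zeta)^{1/2}.
\]
If $\zeta\in K$ and $\la\phi,\zeta\ra=s$, then
\[
 \mu B(\zeta)\le\|\zeta\|^2-\|H\zeta\|^2\le C(n-1,p)\Vol(Y)-s^2/\|\phi\|^2 .
\]
This proves the second inequality. The third follows from $s>0$, $\mu\ge\sqrt{\nu_1}$ and $C(n-1,p)\le C$. The last of these holds because $\xi\mapsto du\wedge\xi$ preserves both the Euclidean norm and the comass.
\end{proof}

\section{Construction of metrics}\label{construction}

We consider tuples $z=(z_1,\dots,z_l)$ of forms of fixed degrees $1\le d_i\le n-1$. A \emph{type} is a multi-index $m$ with $\sum m_id_i=n$, and we write $z^m=z_1^{m_1}\wedge\dots\wedge z_l^{m_l}$.

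For a type $m$, divide $1,\dots,n$ into consecutive blocks, first $m_1$ blocks of length $d_1$, then $m_2$ of length $d_2$, and so on. Let $\Omega_m$ be the tuple on $\R^n$ whose $i$-th entry is the sum of the monomials $dx_I$ over the $m_i$ blocks $I$ belonging to $i$. If $m'\ne m$ is another type, then $m_i'>m_i$ for some $i$, and so $\Omega_m^{m'}=0$.

We call $m$ \emph{reversible} if $m_i\ge2$ for some $i$ with $d_i$ odd. In that case $z^m=0$ for all $z$, and the exchange of two blocks belonging to $i$ preserves $\Omega_m$ and reverses the orientation. For all other types,
\begin{equation}\label{standard}
 \Omega_m^m=m_1!\cdots m_l!\;dx_1\wedge\dots\wedge dx_n .
\end{equation}

A \emph{model} $(D,y)$ is a finite disjoint union $D$ of closed rectangular boxes in oriented Euclidean $n$-space, with a tuple $y$ that has constant coefficients on each box. The following proposition says that all the volume of a filling can be concentrated in a prescribed model, provided that the top-degree products match.

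\begin{pro}\label{realize}
Let $M\in\cM$, and let $z$ be a tuple of closed forms on $M$ which on a collar are pulled back from $Y$. Let $(D,y)$ be a model, let $R_i>\max(\|\iota^*z_i\|_\infty,\|y_i\|_\infty)$, and let $\eps>0$. Assume one of the following.
\begin{enumerate}
\item[(A)] $\int_Mz^m=\int_Dy^m$ for all types $m$. Primitives may be given for some of the $z_i$ with $d_i\ge2$.
\item[(B)] $(d_1,d_2)=(1,n-1)$ and $l=2$, primitives $\theta$ of $z_1$ and $\theta_D$ of $y_1$ are given, and $\theta_*(z_1\wedge z_2)-(\theta_D)_*(y_1\wedge y_2)$ has total variation less than $\delta$. Here $\delta>0$ is sufficiently small in terms of $n,\eps,R_1,R_2$ only.
\end{enumerate}
Then there are $M'\in\cM$ and a tuple $z'$ of closed forms on $M'$ such that
\begin{enumerate}
\item[(i)] $\iota^*z_i'=\iota^*z_i$ and $\|z_i'\|_\infty<R_i$;
\item[(ii)] if a primitive of $z_i$ is given, $z_i'$ has a primitive with the same boundary value;
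\item[(iii)] after sets of volume less than $\eps$ are removed from $M'$ and from $D$, the remaining open sets are related by a Riemannian isometry which takes $z'$ to $y$.
\end{enumerate}
If all $d_i\ge2$ in case {\rm(A)}, or $n\ge3$ in case {\rm(B)}, then $M'$ can be taken diffeomorphic to $M$.
\end{pro}

\begin{proof}
We discard the metric of $M$ and first change the forms. Call an inner product $g$ on a tangent space \emph{admissible} if each $z_i$ has $g$-comass less than $R_i$ there. This is an open condition. It holds for all sufficiently large $g$, and it is preserved when $g$ is increased. Define pointwise the density
\[
 v(z)=\inf\{d\mathrm{vol}_g\colon g\text{ admissible}\}.
\]
It is natural under diffeomorphisms, and it is upper semicontinuous and locally bounded as a function of the coefficients of $z$. Moreover,
\begin{equation}\label{kernel}
 v(z)=0\quad\text{wherever the $z_i$ have a common nonzero kernel vector.}
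\end{equation}
Indeed, we may shrink that vector while keeping $g$ on its orthogonal complement, and this changes none of the comasses.

A \emph{modification} is a change $z\mapsto z+d\kappa$, where the tuple $\kappa$ has compact support in the interior. The given primitives are changed by the entries of $\kappa$. By Stokes' theorem and \eqref{push}, modifications preserve (A) and (B). Let $\eta>0$ be small.

\smallskip\noindent{\bf Step 1: Inserting the model.}
Embed the boxes of $D$ disjointly in the interior of $M$, preserving orientation. On a neighbourhood of each box, $y-z=d\kappa$ by the Poincar\'e lemma; in case (B) take $\kappa_1=\theta_D-\theta$. Cutting off $\kappa$ gives a modification after which $z=y$ on $D$, and $\theta=\theta_D$ on $D$ in case (B). Let $U=\operatorname{int}M\setminus D$. Then
\begin{equation}\label{balance}
\begin{aligned}
 &\textstyle\int_Uz^m=0\text{ for all }m&&\text{in case (A)},\\
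 &\theta_*(z_1\wedge z_2|_U)\text{ has total variation}<\delta&&\text{in case (B)}.
\end{aligned}
\end{equation}
Modifications supported in $U$ preserve \eqref{balance}.

\smallskip\noindent{\bf Step 2: Separating the monomials.}
Call $z$ \emph{elementary} in a coordinate domain if it has constant coefficients and no differential $dx_j$ occurs twice among all the monomials of $z_1,\dots,z_l$. Put $w(z)=v(z)+\sum_m|z^m|$. We claim that, after a modification supported in $U$, there are finitely many disjoint connected coordinate domains in $U$ on which $z$ is elementary, such that the integral of $w(z)$ over the rest of $U$ is less than $\eta$. The construction has finitely many stages. At each of them we may neglect a set of arbitrarily small measure, provided $z$ stays bounded as that measure tends to zero.

Choose finitely many disjoint closed coordinate cubes which almost fill $U$, and subdivide them into cubes of side $\rho$. On such a cube, with centre $x_0$, we have $z-z(x_0)=d\kappa$ with $\kappa=O(\rho^2)$. Let $\chi$ be a cut-off function supported inside the cube and equal to $1$ outside the $\rho^2$-neighbourhood of its boundary, with $d\chi=O(\rho^{-2})$. Then $z-d(\chi\kappa)$ is bounded uniformly in $\rho$, and it is constant on each cube outside a subset of relative measure $O(\rho)$.

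It remains to treat a constant tuple on a bounded open set $O\subset\R^n$. We use induction on the number of monomials. If $z$ is not elementary, write $z=z^\circ+\gamma_1+\gamma_2$, where $\gamma_1,\gamma_2$ are two of its monomials, regarded as tuples, which both contain $dx_j$. Then $\gamma_1-\gamma_2=dx_j\wedge\kappa$ for a constant tuple $\kappa$. Let $\Psi$ be a smooth $1$-periodic function with $|\Psi|,|\Psi'|\le1$, such that $\Psi'=1$ and $\Psi'=-1$ on two open intervals which almost fill a period. Let $\chi\in C_c^\infty(O)$, $0\le\chi\le1$, equal $1$ on an open set of almost full measure. For large $L\ge\sup|d\chi|$ the tuple
\[
 z+d\big(L^{-1}\chi\Psi(Lx_j)\kappa\big)
 =z+\chi\Psi'(Lx_j)(\gamma_1-\gamma_2)+L^{-1}\Psi(Lx_j)\,d\chi\wedge\kappa
\]
is bounded independently of these choices. It equals $z^\circ+2\gamma_1$ and $z^\circ+2\gamma_2$ on two open sets which almost fill $O$. Both tuples have fewer monomials, so the induction hypothesis applies to them. At the end we keep finitely many components of the resulting open sets. This proves the claim.

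\smallskip\noindent{\bf Step 3: Cancellation.}
If some $dx_j$ does not occur in an elementary tuple, then $w(z)=0$ by \eqref{kernel}. On each of the other domains we permute and rescale the coordinates so that $z=\Omega_m$ for some type $m$. In case (B) we keep only the domains of type $(1,1)$. On the others, $z$ has a single nonzero entry, of degree one, and $w(z)=0$. In case (B) we also translate the coordinates so that $\theta=x_1$.

Take the closed cubes of the grid $\ell\Z^n$ contained in these domains. Let $Q\subset(0,\ell)^n$ be a smooth convex body, invariant under permutations of the coordinates, whose volume $|Q|$ is nearly $\ell^n$. We call its translates in the grid cubes \emph{tiles}. For small $\ell$ and suitable $Q$, the integral of $w(z)$ over the part of $U$ outside the tiles is less than $2\eta$. A tile is positive or negative according to the orientation of its coordinates. We now match positive with negative tiles of the same type.

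In case (A), let $n_m^\pm$ be the numbers of positive and negative tiles of type $m$. By \eqref{standard} and \eqref{balance}, the sum of $|Q|\,|n_m^+-n_m^-|$ over the non-reversible types is less than $2\eta$. The sign of a tile of reversible type can be changed by permuting its coordinates, so all but at most one tile of each such type can be matched.

In case (B) we match only tiles which lie over the same interval $j\ell<\theta<(j+1)\ell$. If $n_j^\pm$ are their numbers, \eqref{balance} gives $\sum_j|Q|\,|n_j^+-n_j^-|<\delta+2\eta$.

Put $\delta=0$ in case (A). For small $\ell$ the unmatched tiles have total coordinate volume less than $\delta+3\eta$. Hence
\begin{equation}\label{small}
 \int_{U\setminus\{\text{matched tiles}\}}v(z)\le2\eta+\Gamma(\delta+3\eta)<\eps/2,
\end{equation}
if $\eta$ and $\delta$ are small. Here $\Gamma$ is the largest of the constant densities $v(\Omega_m)$, and it depends only on $n$, the degrees and the $R_i$.

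Consider a matched pair. Translation identifies neighbourhoods of the two tiles with one convex neighbourhood of $Q$, and the two tuples correspond. So do the functions $\theta$ in case (B). In case (A), two corresponding primitives differ by a closed form of positive degree. We make them agree near $Q$ by adding to one of them an exact form supported in its grid cube.

Now remove the interiors of the two tiles and identify their boundaries. As the signs are opposite, this is an oriented connected sum with $S^1\times S^{n-1}$. Put the origin inside $Q$. A neighbourhood of the gluing sphere is $\partial Q\times(-t_0,t_0)$, and for $t\ne0$ the forms and primitives on it are pull-backs by
\[
 (x,t)\mapsto(1+|t|)\,x .
\]
Replace $|t|$ by a smooth even function which vanishes at $0$, has positive derivative for $t>0$, and equals $|t|$ for $|t|\ge t_0/2$. The new pull-backs are smooth, and off the sphere they differ from the old ones by a diffeomorphism. Doing this for all pairs, we obtain a manifold $M'\supset D$ with closed forms $z'$ and primitives, unchanged near $Y$ and on $D$. By \eqref{small} and the naturality of $v$,
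\begin{equation}\label{smallv}
 \int_{M'\setminus D}v(z')<\eps/2 .
\end{equation}

\smallskip\noindent{\bf Step 4: Restoring the topology.}
This step is carried out only under the additional hypothesis. Then $n\ge3$, and every form without a given primitive has degree at least two. Choose disjoint embedded circles in $\operatorname{int}M'\setminus D$, one for each gluing sphere, which cross that sphere transversally once and miss the others. Each has a tubular neighbourhood $S^1\times\{x\in\R^{n-1}\colon|x|<3\}$. On it, pull back all forms and primitives by
\[
 (t,x)\mapsto(t,\varphi(|x|)\,x/|x|),
\]
where $\varphi$ is smooth, $\varphi=0$ on $[0,1]$, $\varphi'>0$ on $(1,3)$, and $\varphi(r)=r$ for $r\ge2$. This map is a diffeomorphism from $\{|x|>1\}$ onto the complement of the circle. On $\{|x|\le1\}$ everything is now pulled back from $S^1$, so the forms of degree at least two vanish there.

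Replace $S^1\times\{|x|\le\frac12\}$ by $B^2\times S^{n-2}$. Extend the primitives as pull-backs from the disc $B^2$, the corresponding $z_i'$ as their differentials, and the other $z_i'$ by zero. By \eqref{kernel}, $v(z')=0$ on the new piece and on $\{\frac12\le|x|\le1\}$, so \eqref{smallv} persists. A surgery on a circle which meets the belt sphere of a handle transversally in one point cancels that handle \cite[Theorem 5.4]{Mil65}. Thus the resulting manifold, still denoted $M'$, is diffeomorphic to $M$.

\smallskip\noindent{\bf Step 5: The metric.}
The metric $du^2+h$ is admissible on a collar. Extend it to $M'$ and multiply it by a function $\ge1$ which equals $1$ near $Y$ and is large outside the collar. This gives an admissible metric $g_0$.

Let $\eta'>0$, and let $x\in\operatorname{int}M'\setminus D$ be a Lebesgue point of $v(z')$. By the definition of $v$ there is an admissible metric $g_x$ near $x$ such that, for all sufficiently small $g_0$-balls $W$ centred at $x$,
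\[
 \Vol_{g_x}(W)\le\int_Wv(z')+\eta'\Vol_{g_0}(W).
\]
By Vitali's theorem, finitely many disjoint closed balls of this kind cover $M'\setminus D$ up to $g_0$-volume $\eta'$. We use $g_x$ on each ball, the Euclidean metric on $D$, and $g_0$ elsewhere.

In a thin shell inside each ball or box, we pass from its metric $g_1$ to $g_0$ through $\chi_0g_0+\chi_1g_1$, where the smooth functions $0\le\chi_0,\chi_1\le1$ satisfy $\max(\chi_0,\chi_1)=1$. This metric is admissible, since at each point it dominates $g_0$ or $g_1$. It is at most $g_0+g_1$, so the shells can be given arbitrarily small volume. The resulting smooth metric is a product near $Y$ and satisfies (i). By \eqref{smallv} it satisfies (iii) when $\eta'$ is small.
\end{proof}

\section{Optimality of the estimates}\label{optimality}

\subsection{Matching the products}
Let $\|\cdot\|_1$ be the integral of the pointwise norm dual to the comass. Then $|\int\alpha\wedge\beta|\le\|\alpha\|_1\|\beta\|_\infty$ for forms of complementary degrees. The dual norm of a monomial $dx_I$ is one.

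\begin{lem}\label{match}
Let $p\ge1$. Let $\vartheta_i\in\Lambda^p(Y)$ be finitely many forms, closed for $i\ne1$, and let $\zeta_j$ be finitely many traces. Let $D$ be a model with $q$-forms $\alpha_i$ and $k$-forms $\beta_j$ such that
\begin{equation}\label{J}
 \int_D\alpha_i\wedge\beta_j=\la\vartheta_i,\zeta_j\ra\qquad\text{for all }i,j.
\end{equation}
If $p$ is chiral and $d\vartheta_1\ne0$, assume also that $\vartheta_1$ is the only $\vartheta_i$ and that
\begin{equation}\label{helicity}
 \int_D\alpha_1\wedge\alpha_1=\int_Y\vartheta_1\wedge d\vartheta_1 .
\end{equation}
Then for every $\eps>0$ there are $M'\in\cM$, forms $\theta_i$ with $\iota^*\theta_i=\vartheta_i$, and closed forms $\omega_j$ with traces $\zeta_j$, such that
\begin{enumerate}
\item[(i)] $\Vol(M')$ and the norms $\|\cdot\|$ and $\|\cdot\|_1$ of $d\theta_i,\omega_j$ differ by less than $\eps$ from $\Vol(D)$ and the corresponding norms of $\alpha_i,\beta_j$;
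\item[(ii)] $\|\omega_j\|_\infty\le\max(\|\beta_j\|_\infty,\|\zeta_j\|_\infty)+\eps$, and $\|d\theta_i\|_\infty\le\|\alpha_i\|_\infty+\eps$ if $d\vartheta_i=0$.
\end{enumerate}
If $k\nmid n$, then $M'$ can be taken diffeomorphic to any given $M\in\cM$.
\end{lem}

\begin{proof}
Extend $\vartheta_i$ to a form $\theta_i$ supported in a collar of $M$, and $*\zeta_j$ to a closed form $\omega_j$, all of them pulled back from $Y$ near the boundary. We arrange condition (A) for the tuple $(d\theta_i,\omega_j)$. Since $q+k=n$, a product of degree $n$ is either some $d\theta_i\wedge\omega_j$, or involves only the $d\theta_i$, or only the $\omega_j$. Products of the first kind match by \eqref{stokes} and \eqref{J}.

If \eqref{helicity} is assumed, it takes care of the second kind. Otherwise let $\varrho$ be a reflection of $\R^n$. Replace each box by two boxes of half the volume, one carrying $(\alpha_i,\beta_j)$ and the other $(\varrho^*\alpha_i,-\varrho^*\beta_j)$. This preserves \eqref{J} and all norms, and the products of the second kind now integrate to zero over $D$.

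Such a product has at least two factors. By Stokes' theorem its integral over $M$ vanishes if one of the $\vartheta_i$ involved is closed. The only possible exception is thus $(d\theta_1)^{n/q}$, with $d\vartheta_1\ne0$ and $q$ an even divisor of $n$. Here $n\ge3q$, as $p$ is not chiral. Add a box of volume $\eta$ on which $\alpha_1$ is a sum of $n/q$ disjoint monomials with coefficients $\pm t$, and the other forms vanish. Suitable signs and a suitable $t=O(\eta^{-q/n})$ give the required integral. The box contributes $O(\eta^{1-2q/n})$ to $\|\alpha_1\|^2$ and $O(\eta^{1-q/n})$ to $\|\alpha_1\|_1$. Both are negligible for small $\eta$.

Products of the third kind exist only if $k\mid n$. Let $m$ be a non-reversible type of this kind. Take the connected sum of $M$ with a torus $\R^n/\ell\Z^n$ carrying $\Omega_m$, after modifying the forms on both summands so that they vanish near the connecting points. By \eqref{standard}, a choice of $\ell$ and of the orientation changes the integral of type $m$ by any prescribed nonzero amount, and it changes no other integral.

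Now apply Proposition \ref{realize}, with each $R_i$ slightly above its lower limit and with sufficiently small exceptional volume. If $k\nmid n$, no tori are used and $k,q\ge2$, which gives the last assertion.
\end{proof}

For $p\ge1$ we fix a $k$-covector $\xi$ of comass one with $|\xi|^2=C$. Let $\xi'=\pm*\xi$, with the sign such that $\xi'\wedge\xi=C\,dx_1\wedge\dots\wedge dx_n$.

\subsection{The regular degrees}

\begin{proof}[Proof of Theorem \ref{main3}]
The inequalities are necessary by \eqref{old}, \eqref{norms}, Theorem \ref{main1} and the semicontinuity of $\cE$. For the converse, approximate a minimizer for $\cE(V,s)$ by elements of $K_0$, and adjust $s$, $c$ and $E$ slightly. This reduces us to the case where there is $\zeta\in K_0$ with
\[
 \la\phi,\zeta\ra=s\le CVc,\qquad\frac{s^2}{CV+B}\le E\le CVc^2,\qquad B=B(\zeta).
\]
With a number $\lambda$ to be chosen, put
\begin{align*}
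 \vartheta_1&=\phi-\lambda A^{-1}P\zeta, & \vartheta_2&=\phi, & \vartheta_3&=\phi,\\
 \zeta_1&=E\phi/\|\phi\|^2+\lambda P\zeta, & \zeta_2&=\zeta, & \zeta_3&=c\phi/\|\phi\|^2 .
\end{align*}
The numbers $J_{ij}=\la\vartheta_i,\zeta_j\ra$ satisfy
\[
 J_{11}=E-\lambda^2B,\quad J_{12}=s-\lambda B,\quad J_{21}=E,\quad J_{22}=J_{32}=s,\quad J_{23}=c .
\]
We first find a model of volume $V$, with $\alpha_3=0$ and $\beta_3=0$, which satisfies \eqref{J} for $i,j\le2$ and
\begin{equation}\label{bulk}
 \|\alpha_1\|^2=\|\beta_1\|^2=J_{11},\qquad\|\alpha_2\|_\infty\le c,\qquad\|\beta_2\|_\infty\le1 .
\end{equation}

If $E\ge s^2/(CV)$, take $\lambda=0$, $x=(E/CV)^{1/2}$, and one box with
\[
 \alpha_1=\alpha_2=x\xi',\qquad\beta_1=x\xi,\qquad\beta_2=(sx/E)\,\xi .
\]
Here $x\le c$ and $sx/E\le1$, as required.

If $E<s^2/(CV)$, then $B>0$. Put $r=ECV/s^2<1$ and $\lambda=s(1-r)/B$. Take two boxes of volume $V/2$, one for each sign, with
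\[
 \alpha_1=(E/s\pm t)\,\xi',\qquad\beta_1=(E/s\pm t)\,\xi,\qquad
 \alpha_2=\frac{s}{CV}\,\xi',\qquad\beta_2=\xi .
\]
These give $J_{12}=sr$, $J_{21}$ and $J_{22}$ for every $t$. They give $J_{11}$ if
\[
 CVt^2=E-\lambda^2B-Er=\frac{1-r}{B}\big(E(CV+B)-s^2\big).
\]
The right side is nonnegative, so such a $t$ exists, and \eqref{bulk} holds.

For each of the five pairs $(i,j)$ containing the index $3$, add a box of volume $\eta$ with
\[
 \alpha_i=a\,dx_1\wedge\dots\wedge dx_q,\qquad
 \beta_j=b\,dx_{q+1}\wedge\dots\wedge dx_n,\qquad ab\eta=J_{ij},
\]
and all other forms zero. For $(3,2)$ take $b=1$, and for $(2,3)$ take $a=c$. For the other three pairs give a form of index $3$ the coefficient $\eta^{-2/3}$, so that the other coefficient is $O(\eta^{-1/3})$. Now \eqref{J} holds for all $i,j$, and the comass bounds in \eqref{bulk} persist. As $\eta\to0$, the squares $\|\alpha_1\|^2$ and $\|\beta_1\|^2$ tend to $J_{11}$, while $\|\alpha_3\|_1\to s$ and $\|\beta_3\|_1\to1$.

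Apply Lemma \ref{match}. By Proposition \ref{dirichlet}, \eqref{thomson}, \eqref{stokes} and \eqref{norms},
\begin{gather*}
 \frac{E^2}{\|\omega_1\|^2+\lambda^2B}\le E(M')\le\|d\theta_1\|^2+\lambda^2B,\\
 \frac{s}{\|\omega_2\|_\infty}\le s(M')\le\|d\theta_3\|_1,\qquad
 \frac{c}{\|\omega_3\|_1}\le c(M')\le\|d\theta_2\|_\infty .
\end{gather*}
As $\eta,\eps\to0$, the four numbers attached to $M'$ therefore converge to $(V,s,c,E)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(i)}
For regular $p$, use the construction above with $c=s/(CV)$ and $E=\cE(V,s)$. In the other degrees it is enough to find, for each $\zeta\in K_0$ with $\la\phi,\zeta\ra>0$, a sequence $M_j\in\cM$ with
\begin{equation}\label{goal}
 V(M_j)\to V,\qquad\liminf s(M_j)\ge\la\phi,\zeta\ra,\qquad\limsup E(M_j)\le e(V,\zeta).
\end{equation}
Indeed, let $\zeta$ tend to a minimizer for $\cE(V,s)$ and take a diagonal sequence. By Theorem \ref{main1} and Lemma \ref{cont}, every limit point $(s',E')$ of the bounded sequence $(s(M_j),E(M_j))$ satisfies $s'\ge s$ and $\cE(V,s')\le E'\le\cE(V,s)$. Strict monotonicity forces $s'=s$ and $E'=\cE(V,s)$.

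\smallskip\noindent{\bf The chiral degree.}
Let $\tau$ minimize $C_\tau V+B_\tau(\zeta)$. The right and left derivatives of the maximum $C_\tau$ are the largest and the smallest value of $\la\xi,*(1-\tau*)^{-2}\xi\ra$ over the maximizing covectors $\xi$. Minimality therefore gives maximizers $\xi_1,\xi_2$ and numbers $V_1,V_2\ge0$ with $V_1+V_2=V$ such that
\begin{equation}\label{critical}
 \sum_{\nu=1}^2V_\nu\la\xi_\nu,*(1-\tau*)^{-2}\xi_\nu\ra
 =-\partial_\tau B_\tau(\zeta)=\la P\zeta,\curl(A+\tau\curl)^{-2}P\zeta\ra .
\end{equation}
Put
\[
 \lambda=\frac{\la\phi,\zeta\ra}{C_\tau V+B_\tau(\zeta)},\qquad
 \sigma=-\lambda(A+\tau\curl)^{-1}P\zeta,\qquad\vartheta=\phi+\sigma .
\]
For each $V_\nu>0$ take a box of volume $V_\nu$ with $\alpha=\lambda*(1-\tau*)^{-1}\xi_\nu$ and $\beta=\xi_\nu$. Then
\[
 \int_D\alpha\wedge\beta=\lambda C_\tau V=\la\phi,\zeta\ra-\lambda B_\tau(\zeta)=\la\vartheta,\zeta\ra,
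\]
and \eqref{critical}, multiplied by $\lambda^2$, is \eqref{helicity}. Using \eqref{helicity} we also get
\begin{align*}
 \|\alpha\|^2+\la\sigma,A\sigma\ra
 &=\la\alpha,(1-\tau*)\alpha\ra+\la\sigma,(A+\tau\curl)\sigma\ra\\
 &=\lambda^2\big(C_\tau V+B_\tau(\zeta)\big)=e(V,\zeta).
\end{align*}
Lemma \ref{match}, Proposition \ref{dirichlet} and \eqref{norms} now give \eqref{goal}.

\smallskip\noindent{\bf Functions.}
Let $f\in C^\infty(Y)$, and let $\zeta$ be a trace with $N=N(f,\zeta)>0$. Let $a,b>0$ satisfy $abV=N$. We claim that there are $M_j\in\cM$, functions $\theta_j$ with boundary value $f$, and closed forms $\omega_j$ with trace $\zeta$, such that
\begin{equation}\label{functions}
\begin{gathered}
 V(M_j)\to V,\qquad\|d\theta_j\|^2\to a^2V,\qquad\|\omega_j\|^2\to b^2V,\\
 \limsup\|d\theta_j\|_\infty\le\max(a,\|df\|_\infty),\qquad
 \limsup\|\omega_j\|_\infty\le\max(b,\|\zeta\|_\infty).
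\end{gathered}
\end{equation}
Approximate $a_{f,\zeta}$ in $L^1(\R)$ by a step function $\sum\gamma_\nu1_{I_\nu}$ of $L^1$-norm $N$, with $\gamma_\nu\ne0$ and non-overlapping compact intervals $I_\nu$. For each $\nu$ take the product of the interval $a^{-1}I_\nu$ with an $(n-1)$-dimensional box of volume $|\gamma_\nu|/b$. Equip it with
\[
 \theta_D=ax_1,\qquad y_2=\operatorname{sign}(\gamma_\nu)\,b\,dx_2\wedge\dots\wedge dx_n .
\]
This model has volume $N/(ab)=V$, and the density of $(\theta_D)_*(d\theta_D\wedge y_2)$ is the step function. Extend $f$ and $*\zeta$ to a function and a closed form on $M$ which are pulled back from $Y$ near the boundary. By \eqref{push}, condition (B) holds if the approximation is good enough; note that the $R_i$ do not depend on it. So Proposition \ref{realize} gives \eqref{functions}. It also gives $M_j\cong M$ if $n\ge3$, that is, if $n-1$ does not divide $n$.

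Now let $\zeta\in K_0$ with $\la\phi,\zeta\ra>0$. By Lemma \ref{cont} and \eqref{lip} there are smooth $\sigma$ which come arbitrarily close to the infimum \eqref{ezero} and satisfy $N(\phi+\sigma,\zeta)>0$. Take $f=\phi+\sigma$, $b=1$ and $a=N/V$. Then $\|d\theta_j\|^2\to N^2/V$, and Proposition \ref{dirichlet} and \eqref{norms} give \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main2}(ii)}
Let $b=\|\phi\|^2/(CVc)$. For $p\ge1$ apply Lemma \ref{match} to $\vartheta_1=\zeta_1=\phi$ and one box of volume $V$ with $\alpha_1=c\xi'$ and $\beta_1=b\xi$. For $p=0$ we have $a_{\phi,\phi}\ge0$, because $\int_Y\phi=0$. Hence $N(\phi,\phi)=\|\phi\|^2$, and we apply \eqref{functions} with $f=\zeta=\phi$ and $a=c$.

In both cases $V(M_j)\to V$ and $\limsup c(M_j)\le c$. Since $B(\phi)=0$, \eqref{thomson} gives
\[
 \liminf E(M_j)\ge\frac{\|\phi\|^4}{b^2CV}=CVc^2 .
\]
The upper bound in \eqref{old} then forces $c(M_j)\to c$ and $E(M_j)\to CVc^2$. The assertion about the diffeomorphism type follows as in part (i). \qed

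\begin{rem}
For $p\ge1$ there is no cross-section for which $\Vol_*(M)$ can be replaced by $\Vol(M)$ in \eqref{old}. If $s<s_{\max}$, there is $\zeta\in K_0$ with $\la\phi,\zeta\ra=s$, and after adding a small coexact form we have $P\zeta\ne0$. Thus $\cE(V,s)<s^2/(CV)$, and Theorem \ref{main2} applies. In the chiral degree this uses $C_\tau\ge C$, which holds because $C_\tau$ is convex and even in $\tau$.
\end{rem}

\section{Examples}\label{examples}

\subsection{Functions on a manifold with two ends}
Let $Y=Y_1\sqcup Y_2$ and $\phi=1_{Y_1}-v_1/(v_1+v_2)$. Then $\la\phi,\zeta\ra=\int_{Y_1}\zeta$ for $\zeta\in K$. So $s(M)$ is the stable norm of $[Y_1]$, and
\[
 s_{\max}=\min(v_1,v_2),\qquad\|\phi\|^2=\frac{v_1v_2}{v_1+v_2},\qquad t_2=\frac{2\|\phi\|^2}{E(M)} .
\]
The operator $A^{-1}P$ is pseudodifferential of order $-1$, and hence bounded on $L^\infty(Y)$. Let $\kappa_Y$ be twice its norm. Corollary \ref{twoends} follows from Theorems \ref{main1} and \ref{main2} and the next proposition.

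\begin{pro}
We have $\cE(V,s)\ge s^2/(V+b_1(s)+b_2(s))$, with equality if $V\ge\kappa_Ys$.
\end{pro}

\begin{proof}
Let $\zeta\in K$ with $\int_{Y_1}\zeta=s$, and let $f=\phi+\sigma$. Let $m_1(t)$ and $m_2(t)$ be the volumes of $Y_1\cap\{f\le t\}$ and $Y_2\cap\{f>t\}$. Since $|\zeta|\le1$, we have $a_{f,\zeta}\ge s-m_1-m_2$.

Choose sets $\Omega_i\subset Y_i$ of volume $s$ such that $f$ takes its smallest values in $Y_1$ on $\Omega_1$, and its largest values in $Y_2$ on $\Omega_2$. For $\zeta_0=1_{\Omega_1}-1_{\Omega_2}$ we get
\[
 a_{f,\zeta_0}=(s-m_1)_+-\min(s,m_2)\le(s-m_1-m_2)_+\le|a_{f,\zeta}| .
\]
Integration gives $\la f,\zeta_0\ra\le N(f,\zeta)$. Hence
\[
 s=\la f,\zeta_0\ra-\la\sigma,\zeta_0\ra
 \le\Big(\frac{N(f,\zeta)^2}{V}+\la\sigma,A\sigma\ra\Big)^{1/2}\big(V+B(\zeta_0)\big)^{1/2}.
\]
As $B(\zeta_0)=B(1_{\Omega_1})+B(1_{\Omega_2})$, the inequality follows.

Now let $V\ge\kappa_Ys$, and let $\Omega_i\subset Y_i$ be arbitrary sets of volume $s$. Put $\zeta_0=1_{\Omega_1}-1_{\Omega_2}$, $\lambda=s/(V+B(\zeta_0))$ and $\sigma=-\lambda A^{-1}P\zeta_0$. By \eqref{lip} and smoothing, this $\sigma\in H^1$ may be used in \eqref{ezero}. We have $|\sigma|\le\frac12$, so the values of $f=\phi+\sigma$ on $Y_1$ are at least those on $Y_2$. Therefore $a_{f,\zeta_0}\ge0$ and $N(f,\zeta_0)=\la f,\zeta_0\ra=\lambda V$. It follows that
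\[
 \cE(V,s)\le\lambda^2\big(V+B(\zeta_0)\big)=\frac{s^2}{V+B(\zeta_0)} .
\]
Taking the infimum over $\Omega_1$ and $\Omega_2$ completes the proof.
\end{proof}

For $n\ge3$ the Sobolev embedding $L^{2(n-1)/n}(Y)\subset H^{-1/2}(Y)$ gives $b_i(s)=O(s^{n/(n-1)})$. The contribution of the ends to the bound for $t_2$ is thus $O(s^{-(n-2)/(n-1)})$ as $s\to0$, while in \eqref{old} it has order $s^{-2}$.

\subsection{Surfaces}
Let $n=2$, so that $Y_i$ is a circle of length $v_i$. The kernel of $A^{-1}P$ on $Y_i$ is $-\pi^{-1}\log|2\sin(\pi(x-y)/v_i)|$, a decreasing function of the distance. For such a kernel, arcs maximize the integral over $\Omega\times\Omega$ among sets $\Omega$ of given length \cite{BT76}. Expanding the characteristic function of an arc in a Fourier series, we find
\[
 b_i(s)=\frac{v_i^2}{\pi^3}\sum_{j=1}^\infty\frac{\sin^2(\pi js/v_i)}{j^3}.
\]
So the bound of Corollary \ref{twoends} is explicit for surfaces. For $v_1=v_2=v$ each end adds less than $0.034\,v^2$ to the area, compared with $v^2/(2\pi)\approx0.159\,v^2$ in $\Vol_*(M)$.

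\subsection{The full torus}
As in \cite[\S7.4]{MS10}, let $M$ be a full torus with boundary metric $\ell_1^2dx^2+\ell_2^2dy^2$, where $x,y\in\R/2\pi\Z$ and the $y$-circles bound discs. Let $\beta$ be the homology class of the core circle. On $1$-forms $T(0)$ is multiplication by a number $t$. For $\phi=dy$ we have $\|\phi\|^2=4\pi^2\ell_1/\ell_2$, $s(M)=2\pi\|\beta\|_{st}$ and $\mu^{-1}=\max(\ell_1,\ell_2)$. The explicit bound in Theorem \ref{main1} gives
\[
 t\le2\,\frac{\ell_1}{\ell_2}\,\frac{\Vol_*(M)}{\|\beta\|_{st}^2}-2\max(\ell_1,\ell_2).
\]
The first term on the right is the estimate of \cite{MS10}.

\end{document}
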